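\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lieg}{\mathfrak{g}}
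\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\lieq}{\mathfrak{q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Non-maximal Higgs bundles via a ramified Cayley correspondence]
{Non-maximal Higgs bundles via a ramified Cayley correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an adjoint hermitian group of tube type and rank $r$, and let $X$ be a compact Riemann surface of genus $g\geq 2$. The Cayley correspondence describes the $G$-Higgs bundles over $X$ with maximal Toledo invariant. We extend it, in cohomology, to non-maximal Toledo invariant $\tau$. For $\tau>(r-1)(2g-2)$, we express every Betti number of the moduli stack, with coefficients in a generic rank one local system, through Higgs bundles for the Cayley partner which are ramified along a canonical divisor. For smaller $\tau$ these Higgs bundles give a lower bound. For the moduli of pairs which govern the minima of the Hitchin function, we obtain an exact formula for all $\tau$ and all adjoint hermitian groups. The proofs do not use the classification.
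\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, non-compact, simple Lie group of hermitian type with trivial centre, and let $r$ be the rank of its symmetric space. Let $X$ be a compact Riemann surface of genus $g\geq 2$, with canonical bundle $K$. The Toledo invariant of a semistable $G$-Higgs bundle over $X$ satisfies $|\tau|\leq r(2g-2)$. Suppose that $G$ is of tube type, that is, one of
\[
\PSp(2n,\RR),\quad \PU(n,n),\quad \PSO^*(4n),\quad \PSO_0(2,n),\quad E_7^{-25}.
\]
The Cayley correspondence \cite{BGG06,BGR} then identifies the $G$-Higgs bundles with $\tau=r(2g-2)$ with the $K^2$-twisted Higgs bundles for a smaller group $G^*$. It is the main source of information on the topology of the maximal components. Garc\'ia-Prada and Oliveira \cite{GO} used it to count these components for the classical adjoint groups, and \cite{BCGGO} extends it to all groups with a positive structure.

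These results all rest on a component of the Higgs field being invertible at every point of $X$. For a hermitian group this fails as soon as $\tau$ is not maximal, and much less is known in that case. For $\U(p,q)$ there are connectedness theorems \cite{BGG03,BGGH}, point counts \cite{MS}, and Betti numbers for $\U(2,1)$ \cite{Go,WW}. For $\SO_0(2,3)$ there is a connectedness theorem \cite{GoO}. These use linear algebra specific to the group.

In this paper we show that the Cayley partner also controls the cohomology of non-maximal components. Let $\cM_\tau$ be the moduli stack of semistable $G$-Higgs bundles with Toledo invariant $\tau$. Through non-abelian Hodge theory \cite{GGM} and the Yang--Mills--Higgs flow \cite{Wi}, its cohomology is the $G$-equivariant cohomology of the corresponding part of $\Hom(\pi_1X,G)$. We call
\[
d=r(2g-2)-\tau
\]
the \emph{defect}. The line bundle which defines the Toledo invariant gives a morphism $\cM_\tau\to\Pic^d(X)$, so every character of $H_1(X,\ZZ)$ defines a rank one local system on $\cM_\tau$. We write $\bar b_i(\cM_\tau)$ for the $i$-th Betti number with coefficients in a generic such local system. Equivalently, $\bar b_i(\cM_\tau)$ is the growth rate of the ordinary Betti number $b_i$ in the associated tower of abelian covers; see \eqref{eq:covers}.

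Choose a holomorphic one-form $\omega$ on $X$ with simple zeros $x_1,\dots,x_{2g-2}$. To each sequence $\bk=(k_1,\dots,k_{2g-2})$ with $0\leq k_j\leq r$ we attach, in Definition \ref{def:cayley}, a moduli stack $\cC_\bk$ of semistable $K^2$-twisted $G^*$-Higgs bundles with ramification of type $k_j$ at $x_j$. It carries a rank one local system $\oo$ with monodromy $\pm1$. Put
\[
|\bk|=\sum_jk_j,\qquad n(\bk)=\sum_j\Big(k_j+\frac a2\,k_j(k_j-1)\Big),
\]
where $a=1,2,4,n-2,8$ for the five families above.

\begin{theorem}\label{thm:main}
Let $G$ be of tube type and let $\omega$ be very general.
\begin{itemize}
\item If $(r-1)(2g-2)<\tau\leq r(2g-2)$, then for every $i$
\[
\bar b_i(\cM_\tau)=\sum_{|\bk|=d}\dim H^{i-n(\bk)}(\cC_\bk,\oo).
\]
\item For arbitrary $\tau$ and every $i$,
\[
b_i(\cM_\tau)\geq\bar b_i(\cM_\tau)\geq\sum_{|\bk|=d,\ \min k_j=0}\dim H^{i-n(\bk)}(\cC_\bk,\oo).
\]
\end{itemize}
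\end{theorem}

Here ``very general'' means outside a countable union of proper subvarieties of $H^0(K)$. For $d=0$ the theorem is the usual Cayley correspondence, read in cohomology. The count of connected components through the Cayley partner has the following analogue, in which degree $0$ is replaced by degree $d$.

\begin{corollary}\label{cor:first}
If $0\leq d<2g-2$, then $\bar b_i(\cM_\tau)=0$ for $i<d$, and $\bar b_d(\cM_\tau)$ is the total number of connected components of the stacks $\cC_\bk$ with $|\bk|=d$ and all $k_j\in\{0,1\}$.
\end{corollary}

For $\tau>0$, the Higgs bundles $(E,\beta,\gamma)$ with $\beta=0$ are the absolute minima of the Hitchin function. They are usually studied by varying a stability parameter $\alpha$ for the pair $(E,\gamma)$. This leads to holomorphic triples for the unitary groups \cite{BGG03}, and to quadratic pairs for the symplectic groups \cite{GoO}. Let $\cN^\alpha_\tau$ be the stack of $\alpha$-semistable pairs, where $\alpha=0$ corresponds to Higgs semistability. Let $\cB_\bk\subset\cC_\bk$ be the locus where the Higgs field vanishes. For pairs no restriction on $\tau$ is needed.

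\begin{theorem}\label{thm:pairs}
Let $\alpha>0$ be rational, let $\tau$ be arbitrary and let $\omega$ be very general.
\begin{itemize}
\item If $G$ is of tube type, then $\bar b_i(\cN_\tau^\alpha)=\sum_{|\bk|=d}\dim H^{i-n(\bk)}(\cB_\bk,\oo)$.
\item If $G$ is not of tube type, then $\bar b_i(\cN^\alpha_\tau)=0$ for every $i$.
\end{itemize}
In particular, these numbers do not depend on $\alpha$.
\end{theorem}

As an application of Theorem \ref{thm:main}, we give in Theorem \ref{thm:sp4} a closed formula for all the numbers $\bar b_i(\cM_\tau)$ when $G=\PSp(4,\RR)$ and $\tau>2g-2$.

The idea of the proof is to view $\omega$ as a closed one-form on $\Pic^d(X)$, and to pull it back to $\cM_\tau$. The generic Betti numbers are computed, degree by degree, by the vanishing cycles of this form. We show that the stacks $\cC_\bk$ are non-degenerate components of its zero locus, of codimension $n(\bk)$, and that there are no other zeros when $d<2g-2$. Both facts come from one vanishing result, Lemma \ref{lem:key}.

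For $G=\PSL(2,\RR)$ and $\tau>0$, the moduli space is a vector bundle over $\Sym^dX$, and the theorem says that its only non-zero generic Betti number is $\bar b_d=\binom{2g-2}{d}$. This is classical, and is the computation Hitchin makes in \cite{Hi} for covers of symmetric products. Localising the cohomology of a symmetric product at the zeros of a one-form on the curve is an idea of Deligne from the theory of $\varepsilon$-factors; compare \cite{Be}. The range $\tau>(r-1)(2g-2)$ was singled out for $\U(p,p)$ in \cite{BGG03}.

Our results fall short of a full computation of the cohomology in two ways. For constant coefficients we prove only the inequality of Theorem \ref{thm:main}. For $|\tau|\leq(r-1)(2g-2)$, the stack $\cM_\tau$ may be singular and the one-form may have further zeros, whose contribution we do not determine.

\section{General results}

\subsection{Hermitian groups and Jordan algebras}\label{sec:jordan}

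Let $H$ be the \emph{complexification} of a maximal compact subgroup of $G$, and let
\[
\lieg=\liem^-\oplus\lieh\oplus\liem^+,\qquad \liem=\liem^+\oplus\liem^-,
\]
be the complexified Cartan decomposition. It is the grading defined by a central element $\zeta\in\lieh$, which acts by $\pm1$ on $\liem^\pm$. As $G$ is adjoint, $\zeta$ is a cocharacter of $H$. Let $B$ be the Killing form of $\lieg$. The facts listed in this subsection before Lemma \ref{lem:normal} are standard; see \cite{FK} and \cite[\S2]{BGR}.

An element $\gamma\in\liem^-$ is \emph{regular} if there is $\gamma^{-1}\in\liem^+$ with
\begin{equation}\label{eq:inverse}
[\gamma^{-1},\gamma]=2\zeta .
\end{equation}
Then $(\gamma^{-1},2\zeta,\gamma)$ is an $\mathfrak{sl}_2$-triple. Hence $\ad\gamma$ is injective on $\liem^+$, the map $\ad\gamma^{-1}$ is injective on $\liem^-$, and $\gamma^{-1}$ is unique. Regular elements exist exactly when $G$ is of tube type, and they form one open $H$-orbit. \emph{We assume that $G$ is of tube type until the end of Section \ref{sec:coh}.}

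Fix a regular element $1$, with stabiliser $H'\subset H$. The Lie algebra $\lieh'$ is the centraliser of the corresponding triple, and
\[
\lieh=\lieh'\oplus\lieq,\qquad \lieq=[1,\liem^+]=[1^{-1},\liem^-],
\]
is the complexified Cartan decomposition of the Cayley partner $G^*$. It is $B$-orthogonal, and $\zeta\in\lieq$.

The space $J=\liem^-$ is a simple complex Jordan algebra of rank $r$ with unit $1$. The group $H$ is the identity component of its structure group, $H'$ acts by automorphisms, and $\lieq$ consists of the multiplication operators. The trace form identifies $\liem^+$ with $J$ as an $H'$-module. Under this identification $\gamma^{-1}$ is the Jordan inverse, so $\det(\gamma)\gamma^{-1}$ is polynomial in $\gamma$. The \emph{Toledo character} $\nu:H\to\CC^*$ is given by $\det(h\gamma)=\nu(h)^{-1}\det\gamma$. Its differential is a positive multiple of $B(\zeta,\cdot)$.

An idempotent $e\in J$ of rank $k$ has a Peirce decomposition $J=J_0\oplus J_{1/2}\oplus J_1$ into eigenspaces of multiplication by $e$. The summand $J_1=J_1(e)$ is a Jordan algebra with unit $e$ and dimension $k+\frac a2k(k-1)$. There is a cocharacter
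\[
\lambda_e:\CC^*\to H,\qquad \lambda_e(z)=1,\ z,\ z^2\quad\text{on}\quad J_0,\ J_{1/2},\ J_1 .
\]
Its derivative lies in $\lieq$, and its weights on $\lieh$ lie in $\{0,\pm1\}$. The \emph{Peirce reflection} $\varepsilon_e=\lambda_e(-1)$ belongs to $H'$.

Every $H$-orbit in $J$ contains an element $1-e$, and its tangent space there is $J_0\oplus J_{1/2}$. The elements of $H$ which commute with $\lambda_e$ and fix $1-e$ act transitively on the invertible elements of $J_1$.

\begin{lemma}\label{lem:normal}
All maps below are holomorphic germs.
\begin{enumerate}
\item A map $\gamma:(\CC^N,0)\to(J,1-e)$ can be written as $h\cdot(1-e+\gamma_1)$, with $h$ valued in $H$ and $\gamma_1$ valued in $J_1$, $\gamma_1(0)=0$.
\item If $\gamma(t)$ is generically regular and $t\gamma(t)^{-1}$ is holomorphic, then $\gamma(t)=h(t)\cdot(1-e+te)$ for some $h$ and some idempotent $e$.
\item The formula $g(z)=\lambda_e(z)^{-1}h(z^2)\lambda_e(z)$ is a bijection from the maps $h(t)\in H$ which fix $1-e+te$ to the maps $g(z)\in H'$ with $g(-z)=\varepsilon_eg(z)\varepsilon_e$ and $g(0)e=e$. The elements $h(0)$ and $g(0)$ act in the same way on $J/(J_0\oplus J_{1/2})=J_1$.
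\end{enumerate}
\end{lemma}

\begin{proof}
The map $H\times J_1\to J$, $(h,w)\mapsto h(1-e+w)$, is a submersion at $(1,0)$. This gives (1).

For (2), we may assume by (1) that $\gamma=1-e+tu(t)$ with $u$ valued in $J_1$. Since $t\gamma^{-1}$ is holomorphic, $u(0)$ is invertible in $J_1$. By the transitivity recalled above, we can make $u=e$.

For (3), note that $\lambda_e(z)\cdot1=1-e+z^2e$. Given $h$, the element $h(0)$ fixes $1-e$. So it preserves both $J_0\oplus J_{1/2}$ and $J_0=(\ad(1-e))^2\liem^+$. Thus $\lambda_e(z)^{-1}h(0)\lambda_e(z)$ is holomorphic at $z=0$, and its value there is the block diagonal part of $h(0)$. Write $h(t)=h(0)\exp(t\xi(t))$. The weights of $\lambda_e$ on $\lieh$ are $0,\pm1$, so the conjugate of the second factor is holomorphic and equals the identity at $z=0$. Hence $g$ is holomorphic, and $g(0)$ is block diagonal and fixes $1$, so it fixes $e$.

Conversely, given $g$, write $g(z)=g(0)\exp(z\xi(z))$. Since $g(0)$ commutes with $\lambda_e$, the same bound on the weights shows that $\lambda_eg\lambda_e^{-1}$ is holomorphic. It is even in $z$ and fixes $1-e+z^2e$.
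\end{proof}

Parts (2) and (3) hold with holomorphic parameters, by the same proof, as long as the rank of $\gamma(0)$ is constant.

\subsection{Higgs bundles, stability and Toledo invariant}\label{sec:higgs}

A \emph{$G$-Higgs bundle} is a principal $H$-bundle $E$ over $X$ together with
\[
\varphi=(\beta,\gamma)\in H^0(E(\liem^+)\otimes K)\oplus H^0(E(\liem^-)\otimes K).
\]
Its \emph{Toledo invariant} is $\tau=\deg E(\nu)$.

A cocharacter $s$ of $H$ grades $\lieg$, and defines a parabolic subgroup $P_s\subset H$ with Lie algebra $\lieh_{\geq0}$. A reduction of $E$ to $P_s$ filters $E(\lieg)$ by subbundles $E(\lieg_{\geq j})$, with graded pieces $\gr_j$. Its degree is the degree attached to the character $B(s,\cdot)$ of $P_s$, namely
\[
\deg(E,s)=\sum_jj\deg\gr_j .
\]
The reduction is \emph{compatible} with $\varphi$ if $\varphi$ takes values in $E(\lieg_{\geq0})$. The Higgs bundle is \emph{semistable} if $\deg(E,s)\leq0$ for all compatible reductions \cite{GGM}. Semistability of twisted $G^*$-Higgs bundles is defined in the same way, using cocharacters of $H'$.

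We shall use three known facts.

\begin{itemize}
\item[(A)] The stack $\cM_\tau$ is a quotient stack of finite type with a moduli space $M_\tau$ constructed by geometric invariant theory. The Hitchin map from $M_\tau$ to a vector space is proper, and is equivariant for the scaling of $\varphi$ and a linear action with positive weights \cite[\S2.8]{Sch}.
\item[(B)] If $(E,\varphi)$ is not semistable, then the Harder--Narasimhan filtration of the Higgs vector bundle $(E(\lieg),\ad\varphi)$ comes from a compatible reduction with $\deg(E,s)>0$. Each $\gr_j$ is a semistable Higgs bundle whose slope has the sign of $j$. The same holds for twisted $G^*$-Higgs bundles. See \cite{DP,BP} for complex groups. The real case follows because the filtration is canonical, hence stable under the Cartan involution.
\item[(C)] If $(E,\varphi)$ is semistable, then $\tau\leq\rk(\gamma)(2g-2)$, where $\rk(\gamma)$ is the generic rank \cite{BGR}.
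\end{itemize}

We also need the following familiar consequence of the Jacobson--Morozov theorem. It holds whether or not $G$ is of tube type.

\begin{lemma}\label{lem:JM}
Let $N$ be a line bundle and let $\xi$ be a non-zero nilpotent section of $E(\lieh)\otimes N$ or of $E(\liem^+)\otimes N$. The Jacobson--Morozov filtration of $\xi$ defines a reduction of $E$ with
\[
\deg(E,s)\geq-\tfrac12B(s,s)\deg N .
\]
\end{lemma}

\begin{proof}
There are finitely many nilpotent orbits, so $\xi$ lies in a single $H$-orbit over a Zariski open subset of $X$. Complete an element of this orbit to an $\mathfrak{sl}_2$-triple with semisimple element $s\in\lieh$. The filtration $\lieg_{\geq j}$ depends only on the nilpotent element. It therefore gives a reduction over the open subset, which extends to $X$.

For $j>0$ the map $(\ad\xi)^j:\gr_{-j}\to\gr_j\otimes N^j$ is generically an isomorphism, and $\gr_{-j}\cong\gr_j^*$. Thus $2\deg\gr_j\geq-j\dim\lieg_j\deg N$. Multiply by $j$ and sum over $j>0$.
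\end{proof}

Recall that the centraliser of a nilpotent element lies in the part $\lieg_{\geq0}$ of its Jacobson--Morozov filtration.

\subsection{Generic Betti numbers and holomorphic one-forms}\label{sec:loc}

Let $A=\Pic^d(X)$, and define
\[
\Delta:\cM_\tau\to A,\qquad \Delta(E,\varphi)=E(\nu^{-1})\otimes K^r .
\]
So $\det\gamma$ is a section of $\Delta(E,\varphi)$. A character $\chi:\pi_1A\to\CC^*$ gives a local system $L_\chi$ on $A$. The function $\chi\mapsto\dim H^i(\cM_\tau,\Delta^*L_\chi)$ is bounded, and upper semicontinuous in the Zariski topology. Its minimum is the \emph{generic Betti number} $\bar b_i(\cM_\tau)$. In particular $b_i\geq\bar b_i$. If $\cM^{(m)}_\tau$ is the cover with group $\pi_1A/m\pi_1A$, then
\begin{equation}\label{eq:covers}
\bar b_i(\cM_\tau)=\lim_{m\to\infty}m^{-2g}\,b_i(\cM^{(m)}_\tau),
\end{equation}
because a proper subvariety of $(\CC^*)^{2g}$ contains $O(m^{2g-1})$ points of order dividing $m$.

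We identify $\omega\in H^0(X,K)$ with a translation invariant one-form on $A$. For $y\in A$, let $f_y$ be its local primitive with $f_y(y)=0$. On a neighbourhood of $\Delta^{-1}(y)$ consider the local cohomology complex
\[
\cF_y=R\Gamma_{\{\re f_y\circ\Delta\geq0\}}(\CC).
\]
Its restriction to $\Delta^{-1}(y)$ is the complex of vanishing cycles. It is zero at every smooth point of $\cM_\tau$ where $\Delta^*\omega\neq0$.

\begin{proposition}\label{prop:loc}
For very general $\omega$, and for all $\tau$ and $i$,
\[
\bar b_i(\cM_\tau)=\sum_{y\in A}\dim H^i(\Delta^{-1}(y),\cF_y).
\]
\end{proposition}

The morphism $\Delta$ is neither proper nor representable, so we first check base change.

\begin{lemma}\label{lem:basechange}
The stalk of $R\Delta_*\cF_y$ at $y$ is $R\Gamma(\Delta^{-1}(y),\cF_y)$.
\end{lemma}

\begin{proof}
Let $S$ be the Hitchin base. Factor $\Delta$ as
\[
\cM_\tau\to M_\tau\to A\times S\to A .
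\]
The middle map is proper by (A). The direct image of $\cF_y$ on $A\times S$ is constant along the orbits of $\RR_+$, because $\Delta$ is invariant under scaling. For such a conic complex, both the stalk at $y$ of its direct image on $A$ and its cohomology on $\{y\}\times S$ equal its stalk at $(y,0)$; see \cite[\S3.7]{KS}. It remains to prove base change for the first map.

Locally over $M_\tau$ this map is $[U/\Gamma]\to U/\!\!/\Gamma$, where $\Gamma$ is reductive and $U$ is a closed invariant subvariety of a representation. Let $q:U\to U/\!\!/\Gamma$ be the quotient. Fix a maximal compact subgroup $\Gamma_c$ and an invariant norm, and let $U_0\subset U$ be the set of minimal vectors. By Kempf--Ness theory \cite{Ne}, the map $U_0/\Gamma_c\to U/\!\!/\Gamma$ is a homeomorphism. Moreover, the downward gradient flow of the squared moment map is $\Gamma_c$-equivariant, stays in $\Gamma$-orbits, decreases the norm and converges to $U_0$.

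Let $\delta(u)$ be $\|u\|^2$ minus the minimum of $\|\cdot\|^2$ on the fibre of $q$ through $u$. Then $\delta$ is continuous and $(q,\delta)$ is proper. Let $V\subset U/\!\!/\Gamma$ be locally closed. The sets $\{\delta<\epsilon\circ q\}$, with $\epsilon$ a positive continuous function on $V$, form a basis of neighbourhoods of $U_0\cap q^{-1}V$ in $q^{-1}V$. Every trajectory enters each of these sets and never leaves it. A complex $\cF$ on the stack is constant along trajectories. Therefore, as for conic complexes, restriction to each of these sets is an isomorphism on cohomology. In the limit,
\[
R\Gamma([q^{-1}V/\Gamma],\cF)\cong R\Gamma_{\Gamma_c}(q^{-1}V,\cF)\cong R\Gamma_{\Gamma_c}(U_0\cap q^{-1}V,\cF).
\]
Since $U_0\to U/\!\!/\Gamma$ is proper, base change follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
We use two theorems on a perverse sheaf $\cP$ over an abelian variety. Write $\mathrm e(\cP)$ for the Euler characteristic of its cohomology.

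The first is generic vanishing \cite{KW,Sn}. For $\chi$ in a dense Zariski open set, $H^j(A,\cP\otimes L_\chi)$ is zero for $j\neq0$, and has dimension $\mathrm e(\cP)$ for $j=0$.

The second is Kashiwara's index formula \cite[Chapter IX]{KS}, in the form given in \cite{FrK}. For general $\omega$, the graph of $\omega$ meets the characteristic variety of $\cP$ transversally, in finitely many smooth points. The complexes
\[
\Phi_y(\cP)=\big(R\Gamma_{\{\re f_y\geq0\}}\cP\big)_y
\]
are then concentrated in degree $0$, and $\sum_y\dim\Phi_y(\cP)=\mathrm e(\cP)$.

Let $\cP^i$ be the perverse cohomology sheaves of $R\Delta_*\CC$, which is bounded below and has constructible cohomology. Choose $\chi$ and $\omega$ general for all the $\cP^i$. The perverse spectral sequences of both functors then degenerate, and give
\[
\bar b_i(\cM_\tau)=\mathrm e(\cP^i)=\sum_y\dim H^i\big(\Phi_y(R\Delta_*\CC)\big).
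\]
Local cohomology commutes with direct image, so $\Phi_y(R\Delta_*\CC)=(R\Delta_*\cF_y)_y$. Now apply Lemma \ref{lem:basechange}.
\end{proof}

\section{The ramified Cayley correspondence}\label{sec:cayley}

\subsection{Definitions}

From now on $\omega$ has simple zeros $x_1,\dots,x_{2g-2}$. Near each $x_j$ we fix a coordinate $t$ with $\omega=t\,dt$, and we trivialise $K$ by $dt$. Let $\pi:Y\to X$ be a double cover branched exactly at the $x_j$. Let $\sigma$ be its involution, let $y_j$ be the point over $x_j$, and let $z$ be a coordinate at $y_j$ with $t=z^2$.

\begin{definition}\label{def:cayley}
A \emph{ramified $K^2$-twisted $G^*$-Higgs bundle of type $\bk$} consists of
\begin{itemize}
\item a $\sigma$-equivariant principal $H'$-bundle $F$ over $Y$;
\item for each $j$, an idempotent $e_j$ of rank $k_j$ in the Jordan algebra $F(J)_{y_j}$, such that $\sigma$ acts on $F_{y_j}$ by the Peirce reflection of $e_j$;
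\item a $\sigma$-invariant section $\psi$ of $F(J)\otimes\pi^*K^2$ with $\psi(y_j)\in J_0(e_j)$ for every $j$.
\end{itemize}
It is \emph{semistable} if $(F,\psi)$ is a semistable $\pi^*K^2$-twisted $G^*$-Higgs bundle over $Y$. We denote the stack of semistable objects by $\cC_\bk$.
\end{definition}

The spaces $J_1(e_j)$, with their trace forms, make up an orthogonal vector bundle $\bigoplus_jJ_1(e_j)$ of rank $n(\bk)$ over $\cC_\bk$. Its determinant is a rank one local system with monodromy $\pm1$, and this is the local system $\oo$. If $\bk=0$, everything descends to $X$, and $\cC_\bk$ is the usual stack of semistable $K^2$-twisted $G^*$-Higgs bundles.

\begin{definition}
A $G$-Higgs bundle is \emph{of type $\bk$} if $\gamma$ is generically regular, the section $\omega\gamma^{-1}$ of $E(\liem^+)$ is holomorphic, and $\gamma(x_j)$ has rank $r-k_j$ for every $j$. We denote the locus of semistable Higgs bundles of type $\bk$ by $\cZ_\bk$.
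\end{definition}

For such a Higgs bundle, $\gamma$ is regular away from the $x_j$. By Lemma \ref{lem:normal}(2), near $x_j$ there is a frame of $E$ in which
\begin{equation}\label{eq:normal}
\gamma=1-e+te,\qquad \rk e=k_j .
\end{equation}
Hence the divisor of $\det\gamma$ is $\sum k_jx_j$. So $\cZ_\bk$ lies in the stack $\cM_\tau$ with defect $d=|\bk|$, and in a single fibre of $\Delta$.

\subsection{The correspondence}

\begin{proposition}\label{prop:cayley}
For every $\bk$ there is an equivalence, valid in families, between $G$-Higgs bundles of type $\bk$ and ramified $K^2$-twisted $G^*$-Higgs bundles of type $\bk$. It preserves semistability in both directions. Thus $\cZ_\bk\cong\cC_\bk$.
\end{proposition}

\begin{proof}
\emph{The equivalence.} Start with $(F,e_j,\psi)$. Extend the structure group of $F$ to $H$, and twist by $\pi^*K$ through the central cocharacter $\zeta$. We obtain an $H$-bundle $\tilde E$ with
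\[
\tilde E(\liem^\pm)=F(J)\otimes\pi^*K^{\pm1}.
\]
Set $\gamma=1$ and $\beta=\psi$, as in the usual Cayley correspondence.

Near $y_j$ choose a frame of $F$ in which $e_j=e$ and $\sigma$ acts by the constant $\varepsilon_e$. Modify $\tilde E$ at $y_j$ by $\lambda_e(z)$, so that $\gamma=\lambda_e(z)\cdot1=1-e+te$ in the new frame. The new frame is $\sigma$-invariant, so the modified bundle is $\pi^*E$ for an $H$-bundle $E$ over $X$. Since $\liem^+$ is dual to $J$, in the new frame
\[
\beta=\psi_0+z^{-1}\psi_{1/2}+z^{-2}\psi_1 .
\]
By invariance, $\psi_0$ and $\psi_1$ are even in $z$ and $\psi_{1/2}$ is odd. So $\beta$ is a holomorphic function of $t$ exactly when $\psi(y_j)\in J_0(e)$. Thus $(E,\beta,\gamma)$ is a $G$-Higgs bundle of type $\bk$.

Conversely, given a Higgs bundle of type $\bk$, take frames as in \eqref{eq:normal} and undo the modification. Then $\gamma$ becomes everywhere regular, and reduces the structure group to $H'$ once the twist by $\pi^*K$ is removed. Lemma \ref{lem:normal}(3) matches the admissible changes of frame on the two sides. So both constructions are independent of the frames, and they are mutually inverse.

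\emph{Comparison of degrees.} Let $s$ be a cocharacter of $H'$, and consider a $\sigma$-invariant reduction of $F$ to $P_s\cap H'$. It induces a reduction of $E$ to $P_s$. The first is compatible with $\psi$ if and only if the second is compatible with $\varphi$. We claim that
\begin{equation}\label{eq:degrees}
\deg(F,s)=2\deg(E,s).
\end{equation}

An element of finite order in a parabolic subgroup lies in a Levi subgroup. So we can choose the frame of $F$ near $y_j$ inside the reduction, in such a way that $\varepsilon_e$ commutes with $s$. Then $s$, viewed as a derivation of $J$, preserves $J_0\oplus J_1$. A derivation sends $e$ into $J_{1/2}$, so $s\cdot e=0$ and $s$ commutes with $\lambda_e$. The modification at $y_j$ is therefore a modification of $P_s$-bundles, and it changes the degree by $\pm B(s,d\lambda_e)$. This is zero, because $s\in\lieh'$ and $d\lambda_e\in\lieq$. The twist through $\zeta\in\lieq$ contributes nothing for the same reason. This proves \eqref{eq:degrees}.

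\emph{Semistability.} If $(F,\psi)$ is not semistable, its Harder--Narasimhan reduction is $\sigma$-invariant. By \eqref{eq:degrees}, it destabilises $(E,\varphi)$.

Suppose now that $(E,\varphi)$ is not semistable, and take the reduction given by (B). The holomorphic section $b=\omega\gamma^{-1}$ satisfies
\[
[\varphi,b]=-2\zeta\omega\in H^0(E(\lieg_{\geq0})\otimes K).
\]
If $b$ did not take values in $E(\lieg_{\geq0})$, its lowest component would be a non-zero section of some $\gr_j$ with $j<0$, annihilated by the Higgs field. This is impossible, since $\gr_j$ is semistable of negative slope.

So, at a general point of $X$, the parabolic subalgebra $\lieg_{\geq0}$ contains the triple $(\gamma^{-1},2\zeta,\gamma)$. This triple lies in a Levi subalgebra, so the filtration is defined by an element $s$ which commutes with it, that is, by $s\in\lieh'$. Hence the reduction comes from a $\sigma$-invariant reduction of $F$, first over an open subset and then over all of $Y$. By \eqref{eq:degrees}, it destabilises $(F,\psi)$.
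\end{proof}

\section{Cohomology of the non-maximal components}\label{sec:coh}

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:key}
Let $(E,\beta,\gamma)$ be semistable. Suppose that $\gamma$ is generically regular and that the divisor of poles $D$ of $\gamma^{-1}$ has degree less than $2g-2$. Let $c$ be a holomorphic section of $E(\liem^-)$ and let $b$ be a meromorphic section of $E(\liem^+)$. If
\[
[\gamma,b]+[\beta,c]=0,
\]
then $b=0$ and $c=0$.
\end{lemma}

\begin{proof}
Put $N=K^{-1}(D)$, so that $\deg N<0$, and put
\[
\xi=[\gamma^{-1},c]\in H^0(E(\lieh)\otimes N),\qquad \eta=[\gamma,\beta].
\]
The coefficients of the characteristic polynomial of $\ad\xi$ are sections of positive powers of $N$. So they vanish, and $\xi$ is nilpotent.

We claim that $[\xi,\eta]=0$. Work at a general point of $X$, in a frame where $\gamma=1$. Then $\xi,\eta\in\lieq$, and \eqref{eq:inverse} gives $[\gamma,\xi]=2c$ and $[\gamma^{-1},\eta]=2\beta$. Any $v\in\lieh'$ commutes with $\gamma$ and $\gamma^{-1}$, so
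\begin{align*}
2B(v,[\beta,c])&=B\big([\gamma^{-1},[v,\eta]],c\big)\\
&=-B([v,\eta],\xi)=B(v,[\xi,\eta]).
\end{align*}
The left-hand side is zero, since $[\beta,c]=-[\gamma,b]\in\lieq$. As $[\xi,\eta]\in\lieh'$ and $B$ is non-degenerate on $\lieh'$, the claim follows.

Suppose that $\xi\neq0$. By Kostant--Rallis \cite{KR}, a non-zero nilpotent element of $\lieq$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element $s$ lies in $\lieh'$. Then $\gamma$ and $\gamma^{-1}$ have weight zero for $s$. The claim gives $\eta\in\lieg_{\geq0}$, and hence $\beta=\frac12[\gamma^{-1},\eta]\in\lieg_{\geq0}$. So the Jacobson--Morozov reduction of $\xi$ is compatible with $\varphi$. It has positive degree by Lemma \ref{lem:JM}, which contradicts semistability.

Therefore $\xi=0$, and so $c=0$. Then $[\gamma,b]=0$, and so $b=0$.
\end{proof}

\subsection{The zeros of the one-form}

The deformation complex of $(E,\varphi)$ is
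\[
C^\bullet:\quad E(\lieh)\xrightarrow{\ \ad\varphi\ }E(\liem)\otimes K,
\]
in degrees $0$ and $1$. The stack $\cM_\tau$ is smooth at $(E,\varphi)$ if $\HH^2(C^\bullet)=0$, and the tangent space of a smooth chart then surjects onto $\HH^1(C^\bullet)$.

\begin{lemma}\label{lem:closed}
If some $k_j$ is zero, then $\cZ_\bk$ is closed in $\cM_\tau$.
\end{lemma}

\begin{proof}
The locus $\cZ_\bk$ is constructible. Consider a family of semistable Higgs bundles over a discrete valuation ring whose generic member is of type $\bk$. On the generic fibre, $b=\omega\gamma^{-1}$ is a holomorphic section of $E(\liem^+)(-x_j)$ with $[b,\gamma]=2\zeta\omega$.

Suppose that $b$ has a pole along the special fibre. Its leading coefficient is a non-zero section $b_0$ of $E(\liem^+)(-x_j)$ over that fibre, with $[b_0,\gamma]=0$. As $\liem^+$ is abelian, $b_0$ commutes with $\varphi$. Its Jacobson--Morozov reduction is then compatible with $\varphi$, and has positive degree by Lemma \ref{lem:JM}. This contradicts semistability.

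So $b$ extends, and $[b,\gamma]=2\zeta\omega$ holds on the special fibre. There $\gamma$ is generically regular and $\omega\gamma^{-1}$ is holomorphic. The divisor of $\det\gamma$ is still $\sum k_ix_i$, so the type is still $\bk$.
\end{proof}

\begin{proposition}\label{prop:bott}
Suppose that some $k_j$ is zero, and let $y=\cO(\sum k_ix_i)\in A$. Then $\cM_\tau$ is smooth along $\cZ_\bk$, and $\cZ_\bk$ is a non-degenerate critical submanifold of $f_y\circ\Delta$, of codimension $n(\bk)$. Under the isomorphism $\cZ_\bk\cong\cC_\bk$,
\[
\cF_y|_{\cZ_\bk}\cong\oo[-n(\bk)].
\]
\end{proposition}

\begin{proof}
\emph{Transversality.} Let $(E,\varphi)\in\cZ_\bk$. Let $\cK\subset E(\liem^-)\otimes K$ be the subsheaf of sections whose value at each $x_j$ lies in $[\lieh,\gamma(x_j)]$. Replacing $E(\liem^-)\otimes K$ by $\cK$ gives a subcomplex $C'^\bullet\subset C^\bullet$. In frames as in \eqref{eq:normal}, the quotient is $\bigoplus_jJ_1(e_j)$, placed in degree $1$.

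By Serre duality, an element of $\HH^2(C'^\bullet)^*$ is a pair $(b,c)$ with $[\gamma,b]+[\beta,c]=0$. Here $c$ is a holomorphic section of $E(\liem^-)$, and $b$ is a section of $\cK^*\otimes K$, hence a meromorphic section of $E(\liem^+)$. The divisor of poles of $\gamma^{-1}$ is $\sum_{k_j>0}x_j$, which has degree less than $2g-2$. So Lemma \ref{lem:key} gives $\HH^2(C'^\bullet)=0$. It follows that $\HH^2(C^\bullet)=0$, and that the map
\begin{equation}\label{eq:onto}
\HH^1(C^\bullet)\to\bigoplus_jJ_1(e_j)
\end{equation}
is surjective.

Take a smooth chart of $\cM_\tau$ around $(E,\varphi)$, with parameter $p$. By Lemma \ref{lem:normal}(1), near $x_j$ the family has a frame in which
\[
\gamma=1-e_j+w_j(p)+t\,u_j(p,t),
\]
where $w_j$ and $u_j$ take values in $J_1(e_j)$, and $u_j$ is invertible. The differential of $w=(w_j)$ is induced by \eqref{eq:onto}, so $w$ is a submersion.

If $p\in\cZ_\bk$, the rank condition at the $x_j$ forces $w(p)=0$. If $w(p)=0$, the points $x_j$ account for all $d$ zeros of $\det\gamma$, and $\omega\gamma^{-1}$ is holomorphic. Thus $\cZ_\bk=\{w=0\}$ locally, and it is smooth of codimension $n(\bk)$. After a further change of frame we may assume that $u_j=e_j$ along $w=0$.

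\emph{The Hessian.} By Abel's theorem, $f_y\circ\Delta$ is the sum of the values of $t^2/2$ at the zeros of $\det\gamma$. On a small circle around $x_j$ put
\[
\ell_j=\log\frac{\det(u_j+w_j/t)}{\det u_j}
=\frac{\tr(u_j^{-1}w_j)}{t}-\frac{\tr(w_j^2)}{2t^2}+O(|w|^3),
\]
with determinant and trace taken in $J_1(e_j)$. The residue theorem gives
\begin{align*}
f_y\circ\Delta&=\sum_j\frac1{2\pi i}\oint\frac{t^2}2\,d\ell_j
=-\sum_j\frac1{2\pi i}\oint t\,\ell_j\,dt\\
&=\frac12\sum_j\tr(w_j^2)+O(|w|^3).
\end{align*}
So $\cZ_\bk$ is a non-degenerate critical submanifold. By the last assertion of Lemma \ref{lem:normal}(3), its normal bundle with the Hessian is the orthogonal bundle $\bigoplus_jJ_1(e_j)$ over $\cC_\bk$.

For a non-degenerate quadratic form $Q$ on $\CC^n$, the complex $(R\Gamma_{\{\re Q\geq0\}}\CC)_0$ is one-dimensional and lies in degree $n$. The orthogonal group acts on it by the determinant. The description of $\cF_y|_{\cZ_\bk}$ now follows from the holomorphic Morse--Bott lemma.
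\end{proof}

\begin{proposition}\label{prop:all}
If $0\leq d<2g-2$, then $\cM_\tau$ is smooth, and the zero locus of $\Delta^*\omega$ is the disjoint union of the $\cZ_\bk$ with $|\bk|=d$.
\end{proposition}

\begin{proof}
By (C), $\gamma$ is generically regular. Since $\det(\gamma)\gamma^{-1}$ is holomorphic, the divisor of poles of $\gamma^{-1}$ has degree at most $d$. So Lemma \ref{lem:key} applies at every point of $\cM_\tau$. With Serre duality it gives $\HH^2(C^\bullet)=0$.

The differential of $\Delta$ is the map $\HH^1(C^\bullet)\to H^1(\cO)$ induced by $-d\nu$, which is a non-zero multiple of $B(\zeta,\cdot)$. The dual of $\HH^1(C^\bullet)$ is the first hypercohomology of $\ad\varphi:E(\liem)\to E(\lieh)\otimes K$. Up to a non-zero constant, $\Delta^*\omega$ is the class there of $\zeta\omega\in H^0(E(\lieh)\otimes K)$. It therefore vanishes if and only if there are holomorphic sections $b$ of $E(\liem^+)$ and $c$ of $E(\liem^-)$ with
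\begin{equation}\label{eq:crit}
[\gamma,b]+[\beta,c]=-2\zeta\omega .
\end{equation}

The pair $(\omega\gamma^{-1},0)$ is a meromorphic solution of \eqref{eq:crit}. By Lemma \ref{lem:key}, it is the only solution with $c$ holomorphic. Hence $\Delta^*\omega$ vanishes exactly where $\omega\gamma^{-1}$ is holomorphic.
\end{proof}

\subsection{Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|\bk|=d$ with some $k_j=0$, and let $y=\cO(\sum k_ix_i)$. Consider the support of $\cF_y$ in $\Delta^{-1}(y)$. By Lemma \ref{lem:closed}, $\cZ_\bk$ is closed in it. By Proposition \ref{prop:bott}, $\cZ_\bk$ is also open in it, since it has a smooth neighbourhood containing no other critical point. So $H^{i-n(\bk)}(\cC_\bk,\oo)$ is a direct summand of $H^i(\Delta^{-1}(y),\cF_y)$. The $\cZ_\bk$ are pairwise disjoint, and Proposition \ref{prop:loc} gives the inequality.

If $d<2g-2$, every $\bk$ with $|\bk|=d$ has a zero entry. By Proposition \ref{prop:all}, the restrictions of the complexes $\cF_y$ to the fibres vanish outside the $\cZ_\bk$. So the inequality is an equality.
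\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:first}]
We have $n(\bk)\geq|\bk|$, with equality exactly when all $k_j\leq1$. In that case each $J_1(e_j)$ is spanned by $e_j$, so $\oo$ is trivial.
\end{proof}

\section{Pairs with arbitrary Toledo invariant}

\subsection{Definitions and smoothness}

In this section $G$ need not be of tube type. In the non-tube case we define $\Delta$ using any non-trivial character of $H$. Its differential is again a multiple of $B(\zeta,\cdot)$.

Let $\alpha\geq0$ be rational. A pair $(E,\gamma)$, with $\gamma\in H^0(E(\liem^-)\otimes K)$, is \emph{$\alpha$-semistable} if
\begin{equation}\label{eq:alpha}
\deg(E,s)+\alpha B(\zeta,s)\leq0
\end{equation}
for every reduction compatible with $\gamma$. Since $\liem^-$ has no non-constant invariant polynomials, the stack $\cN^\alpha_\tau$ of such pairs has a projective moduli space \cite[\S2.8]{Sch}. So Proposition \ref{prop:loc} holds for $\cN^\alpha_\tau$, with the same proof.

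\begin{lemma}
If $\alpha>0$, then $\cN^\alpha_\tau$ is smooth.
\end{lemma}

\begin{proof}
The deformation complex is $\ad\gamma:E(\lieh)\to E(\liem^-)\otimes K$. The dual of its $\HH^2$ consists of the sections $b\in H^0(E(\liem^+))$ with $[\gamma,b]=0$. Suppose that $b\neq0$. Its Jacobson--Morozov reduction is compatible with $\gamma$, and $\deg(E,s)\geq0$ by Lemma \ref{lem:JM}. If $(b,s,b')$ is an $\mathfrak{sl}_2$-triple at a general point, then
\[
B(\zeta,s)=B([\zeta,b],b')=B(b,b')=\tfrac12B(s,s)>0 .
\]
This contradicts \eqref{eq:alpha}.
\end{proof}

\subsection{Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
As in Proposition \ref{prop:all}, the form $\Delta^*\omega$ vanishes at $(E,\gamma)$ if and only if $[b,\gamma]=2\zeta\omega$ for some $b\in H^0(E(\liem^+))$. This says that $\gamma$ is generically regular and that $b=\omega\gamma^{-1}$. If $G$ is not of tube type there is no such pair, and Proposition \ref{prop:loc} gives $\bar b_i=0$.

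Let $G$ be of tube type. The zero locus consists of the $\alpha$-semistable pairs of type $\bk$, for all $\bk$ with $|\bk|=d$. The type is locally constant on it, because it is determined by the divisor of $\det\gamma$. The proof of Proposition \ref{prop:bott} now applies to every $\bk$. Indeed there is no component $c$, and $[\gamma,b]=0$ already forces $b=0$. It remains to check that a pair of type $\bk$ is $\alpha$-semistable if and only if the bundle $F$ of Proposition \ref{prop:cayley} is semistable.

Suppose that $F$ is not semistable. Its Harder--Narasimhan reduction has $s\in\lieh'$, so $B(\zeta,s)=0$, and it violates \eqref{eq:alpha} by \eqref{eq:degrees}.

Suppose that $F$ is semistable. By Proposition \ref{prop:cayley}, $\deg(E,s)\leq0$ for every compatible reduction. At a general point $\gamma$ is a regular element of $\lieg_{\geq0}$, so $\det(\exp(-\rho s)\gamma)=e^{\rho\,d\nu(s)}\det\gamma$ is bounded as $\rho\to+\infty$. Hence $B(\zeta,s)\leq0$, and \eqref{eq:alpha} holds.
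\end{proof}

\begin{remark}
For $G=E_7^{-25}$ we have $H'=F_4$. An idempotent of rank $1$ or $2$ is determined by its rank and its Peirce reflection. Its stabiliser is the connected group $\mathrm{Spin}(9,\CC)$, so $\oo$ is trivial. For a set $I$ of zeros of $\omega$, let $P_I(T)$ be the Poincar\'e series of the stack of semistable $\sigma$-equivariant $F_4$-bundles whose isotropy is of this type over $I$ and trivial elsewhere. Theorem \ref{thm:pairs} becomes
\[
\sum_{d,i}\bar b_i(\cN^\alpha_\tau)\,v^dT^i=\sum_I(vT+v^2T^{10})^{|I|}(1+v^3T^{27})^{2g-2-|I|}P_I(T).
\]
\end{remark}

\section{An application: Higgs bundles for $\PSp(4,\RR)$}

Let $G=\PSp(4,\RR)\cong\SO_0(2,3)$. Then $H=\CC^*\times\SO(3,\CC)$, the rank is $2$, and $\tau$ and $d=4g-4-\tau$ are even. Put
\[
R_{m,l}(T)=(1+T)^{2g-2+m}+(-1)^l(1-T)^{2g-2+m}.
\]
Let $S_n(T)$ be the Poincar\'e polynomial of $\Sym^nX$. By \cite{Ma}, it is the coefficient of $v^n$ in $(1+vT)^{2g}/((1-v)(1-vT^2))$.

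\begin{theorem}\label{thm:sp4}
Let $G=\PSp(4,\RR)$, and let $\tau$ be even with $2g-2<\tau\leq4g-4$. Then
\[
\sum_i\bar b_i(\cM_\tau)T^i=\sum_{m+2l=d}\frac{(2g-2)!}{m!\,l!\,(2g-2-m-l)!}\,T^{m+3l}\,Q_{m,l}(T),
\]
where $Q_{m,l}=2^{2g}R_{m,l}$ for $m>0$, and
\begin{align*}
Q_{0,l}={}&(2^{2g}-1)R_{0,l}+\sum_{n=0}^{4g-5-l}S_n\\
&+\frac12\left(\frac{(1+T)^{2g}}{1-T^2}+(-1)^l\frac{(1-T)^{2g}}{1+T^2}\right).
\end{align*}
\end{theorem}

\begin{proof}
Here $J=\CC\oplus W$, where $W$ is a quadratic plane, and $H'=\mathrm O(W)$. Suppose that $\bk$ has $m$ entries equal to $1$ and $l$ entries equal to $2$, so that $n(\bk)=m+3l$. By Theorem \ref{thm:main}, it is enough to show that $H^*(\cC_\bk,\oo)$ has Poincar\'e series $Q_{m,l}$.

An idempotent of rank $1$ is $(1+u)/2$ for a unit vector $u\in W$, and its Peirce reflection is the reflection fixing $u$. For rank $0$ or $2$ the Peirce reflection is trivial. So the two isotropic lines of $F(W)$ define a double cover $X'\to X$, branched at the $m$ points with $k_j=1$. The local system $\oo$ is the product of $\det F(W)_{y_j}$ over the $l$ points with $k_j=2$. It becomes trivial when we fix an identification of the cover with $X'$, and the involution of $X'$ acts on it by $(-1)^l$.

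\emph{$X'$ connected.} There are $2^{2g}$ such covers if $m>0$, and $2^{2g}-1$ if $m=0$. There is no $\sigma$-invariant isotropic line, so every object is semistable, and scaling $\psi$ retracts onto $\psi=0$. The local invariant automorphisms of $(F,e_j)$ with determinant $1$ form the group scheme $(\mathrm{Res}_{X'/X}\mathbb G_m)/\mathbb G_m$. Hence the isomorphism classes with $X'$ fixed form a torsor under $\Pic(X')/\Pic(X)$. Their automorphism groups are finite and act trivially on $\oo$.

This torsor has two components, each a compact complex torus of dimension $g-1+m/2$. One passes from one to the other by a modification, at an unramified point, along a generator of the cocharacter lattice of $\SO(W)$. This changes the second Stiefel--Whitney class of the $\SO(3,\CC)$-bundle underlying $E$. So the involution of $X'$ preserves each component, and it acts by $-1$ on its $H^1$. Taking the $(-1)^l$-eigenspace in the cohomology of both components gives $R_{m,l}$.

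\emph{$X'$ disconnected.} Then $m=0$ and everything descends to $X$. We have $F(W)=N\oplus N^{-1}$ for a line bundle $N$, and $\psi$ is a section of $(\cO\oplus N\oplus N^{-1})\otimes L$, where $L=K^2(-\sum_{k_j=2}x_j)$ has degree $4g-4-l$.

If $\deg N>0$, semistability means that the component of $\psi$ in $H^0(N^{-1}L)$ is non-zero. This locus retracts onto $\Sym^nX$ with $n=4g-4-l-\deg N$, and $\oo$ is trivial on it. These loci give the sum of the $S_n$.

If $\deg N=0$, every object is semistable. This locus retracts onto the quotient of $\Pic^0(X)\times B\CC^*$ by inversion. Inversion acts by $-1$ on the generators of the cohomology ring, which lie in degrees $1$ and $2$. The $(-1)^l$-eigenspace gives the last term of $Q_{0,l}$.
\end{proof}

\begin{remark}
For $d=0$ the constant term is $2^{2g+1}+4g-5$. This is the number of maximal components for $\PSp(4,\RR)$ found in \cite{BGG06} and recalled in \cite{GO}. For even $d$ with $0<d<2g-2$, the first non-zero generic Betti number is $\bar b_d=2^{2g+1}\binom{2g-2}{d}$.
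\end{remark}

\end{document}
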